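# How Choosing a Corner Helps to Count Four-Cycles in Adjacency List Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the number $T$ of four-cycles in a graph with $m$ edges that arrives as a stream of adjacency lists. For a constant number of passes, the best known algorithm uses space $\widetilde O(m/\sqrt T)$ (McGregor and Vorotnikova, PODS 2020), and the best known lower bound is $\Omega(m/T^{2/3})$ (Kallaugher et al., PODS 2019). The right exponent has remained open.

We show that it is $2/3$. We give a four-pass $(1\pm\varepsilon)$-approximation in space $\widetilde O(m/T^{2/3})$ for every $T\le m$, which is optimal throughout this range. Two passes suffice for a constant factor approximation. For $T>m$ we improve the known bound from $\widetilde O((m^2/T)^{1/2})$ to $\widetilde O((m^2/T)^{1/3})$, without a matching lower bound. The algorithm assigns each four-cycle to one of its corners, and a degeneracy argument shows that almost every cycle has a corner that can be sampled cheaply. No assumption is made on the degeneracy of the input.

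## 1 Introduction

After the triangle, the four-cycle is the most basic pattern that one can count in a graph stream. In a bipartite graph it is the shortest cycle, and it is used there to measure clustering. Its streaming complexity has been studied in a series of papers [BC17, KMPV19, MV20, Vor20, LNP26a, LNP26b].

Two input models have received most of the attention. In the *arbitrary order* model the edges arrive in any order. There the multi-pass space complexity is now known to be $\widetilde\Theta(m/\sqrt T)$ [MV20, LNP26a]. In the *adjacency list* model the edges at each vertex arrive together, as they do when a sparse matrix is read row by row.

For adjacency lists, Kallaugher, McGregor, Price and Vorotnikova [KMPV19] gave an $\widetilde O(m/T^{3/8})$ upper bound and an $\Omega(m/T^{2/3})$ lower bound. McGregor and Vorotnikova [MV20] improved the upper bound to $\widetilde O(m/\sqrt T)$. Lüderssen, Neumann and Peng [LNP26a] record the remaining gap as open. So, in terms of $m$ and $T$, the best algorithm for adjacency lists uses as much space as the best algorithm for arbitrary order.

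> *Do adjacency lists make four-cycle counting easier, and can the bound $m/T^{2/3}$ be attained?*

### 1.1 Our results and significance

The stream consists of the neighbor lists of the $n$ vertices, in an adversarial order that is the same in every pass. The list being read is not stored for free. The algorithm knows $n$, $m$, an accuracy $\varepsilon\in(0,1]$, and a lower bound $T_0\ge1$ on $T$.

**Theorem 1.1.** *There is a four-pass algorithm for adjacency list streams that, whenever $T\ge T_0$, outputs a $(1\pm\varepsilon)$-approximation to $T$ with probability at least $2/3$. It uses space*
$$\left(\frac{m}{T_0^{2/3}}+\Big(\frac{m^2}{T_0}\Big)^{1/3}\right)\cdot\mathrm{poly}(\log n,\varepsilon^{-1}).$$
*A two-pass algorithm with the same space bound and success probability outputs a value in $[T/2,\,5T]$.*

The first term dominates exactly when $T_0\le m$. For example, with $T_0=m$ the space drops from $\widetilde O(m^{1/2})$ to $\widetilde O(m^{1/3})$. The saving over $m/\sqrt{T_0}$ is polynomial whenever $m^{\Omega(1)}\le T_0\le m^{2-\Omega(1)}$. In particular, four-cycle counting is polynomially easier for adjacency lists than for arbitrary order.

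The $\Omega(m/T^{2/3})$ lower bound is due to [KMPV19]. We include a short proof of the following version, so that the range of optimality is explicit.

**Theorem 1.2.** *There is a constant $c_0>0$ such that the following holds for all large $m$ and all $1\le T_0\le c_0m^{4/3}$. A constant-pass algorithm for adjacency list streams that distinguishes $T=0$ from $T\ge T_0$ with probability at least $2/3$ needs $\Omega(\min\{m/T_0^{2/3},\,m^{4/3}/T_0\})$ bits.*

Thus, for constant $\varepsilon<1$, the constant-pass space complexity is $\widetilde\Theta(m/T_0^{2/3})$ for every $1\le T_0\le m$. For constant factor approximation our pass count is also optimal, since one pass needs $\Omega(m)$ space when $T_0=O(m^{1/3})$ [KMPV19]. We do not determine the complexity for $T_0\gg m$.

### 1.2 Main ideas

We build on the triangle counting algorithm of Bera and Seshadhri [BS20], which in turn draws on sublinear time clique counting [ELRS17, ERS20]. That algorithm assigns each triangle to an edge that lies in few triangles. It uses degeneracy to show that few triangles have no such edge, and it evaluates the assignment only for the handful of triangles that it finds. We follow this plan, but assign a four-cycle to one of its four *corners*, the two-edge paths (wedges) that it contains.

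In an adjacency list stream, one pass reveals all the cycles through a stored wedge. Suppose that we pick each center with probability $T^{-1/3}$, and each entry of a picked list with probability $T^{-1/3}$. This stores $O(m/T^{2/3})$ edges and catches each wedge with probability $1/T$. Two obstacles stand between this sample and an estimate.

The first is that a wedge may lie in many cycles, say $w$. Such wedges must be sampled $w$ times more often, which seems to cost $w$ times more space. However, the two ends of such a wedge occur together in $w+1$ lists, so they typically recur after $O(m/w)$ stream entries. We can therefore forget a sample if nothing recurs soon. Then only about a $1/w$ fraction of the sample is in memory at any time. For very large $w$ we forget more slowly and subsample the lists as well.

The second obstacle is that a corner causes large variance if its center lies in more than about $wT^{2/3}$ cycles, or if one of its edges lies in more than about $wT^{1/3}$. We show that almost every cycle has a corner with neither defect. The main case is a cycle $axby$ in which $xa$ spoils the corner at $x$ and $by$ spoils the corner at $b$. Write $t_v$ for the number of cycles through $v$. The number of such cycles is controlled by
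$$T^{-1/3}\sum_{xb}\min(t_x,t_b),$$
where the sum is over the edges among about $T^{2/3}$ vertices. These vertices span at most $T$ four-cycles, so they induce a graph of degeneracy $O(T^{1/3})$. The Chiba–Nishizeki inequality then gives exactly the bound that we need.

Finally, the algorithm never estimates these counts. It discards any center that produces too many wedges. After finding a cycle at one corner, it reruns the sampler at the earlier corners, and keeps the cycle only if they all fail.

## 2 Related Work

Table 1 lists the bounds closest to ours.

| Model | Space | Remarks | Source |
|---|---|---|---|
| Arbitrary order | $\widetilde O(m^2/T)$ | two passes | [BC17] |
| | $\widetilde O(m/T^{1/4})$ | three passes | [MV20] |
| | $\widetilde O(m/T^{1/3})$ | three passes | [Vor20] |
| | $\widetilde O(m/\sqrt T)$ | three passes | [LNP26a] |
| | $\widetilde O(\kappa m/\sqrt T)$ | two passes, degeneracy $\kappa$ | [LNP26b] |
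| | $\Omega(m/\sqrt T)$ | multi-pass | [MV20] |
| Adjacency list | $\widetilde O(m/T^{3/8})$ | two passes, constant factor | [KMPV19] |
| | $\widetilde O(m/\sqrt T)$ | two passes | [MV20] |
| | $\Omega(m)$ | one pass, $T=O(m^{1/3})$ | [KMPV19] |
| | $\Omega(m/T^{2/3})$ | multi-pass | [KMPV19] |
| | $\widetilde O(m/T^{2/3}+(m^2/T)^{1/3})$ | four passes | this paper |

*Table 1: Space bounds for counting four-cycles.*

For adjacency lists, [MV20] also give one-pass algorithms for graphs with $T=\Omega(n^2)$. Triangles in this model are treated in [MVV16, KMPV19]. The result of [BS20] was extended to cliques in [FP22].

Several of our ingredients have earlier sources.

- Sampling vertices and then their edges is the scheme of Jayaram and Kallaugher [JK21] for triangles.
- Grouping vertex pairs by their number of common neighbors appears in [MV20]. That paper also shows that few four-cycles contain two edges that each lie in $\gg\sqrt T$ cycles. We need much lower thresholds.
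- Heaviness thresholds that depend on the sampling rate are used in [LNP26a].
- Dropping a sample that does not recur is the principle of pick-and-drop sampling [BO13].
- Crediting an object to the first trial that covers it goes back to Karp and Luby [KL83].

## 3 Notations and Preliminaries

The input is a simple graph $G=([n],E)$. We write $N(v)$ and $d_v$ for the neighborhood and degree of $v$. The stream has $M=2m$ entries, and $\mathrm{pos}(v)$ is the index of the last entry in the list of $v$. A word has $O(\log n)$ bits, and $\widetilde O$ hides factors $\mathrm{poly}(\log n,\varepsilon^{-1})$.

From now on, *cycle* means four-cycle. Let $t_v$ and $t_e$ count the cycles through a vertex $v$ and an edge $e$. Two edges are opposite in at most two cycles, so $T\le\binom m2$.

A *wedge* $c=(x;a,b)$ consists of a *center* $x$ and an unordered pair of distinct neighbors $a,b$ of $x$. Its *arms* are the edges $xa$ and $xb$. Its *weight* $w_c=|N(a)\cap N(b)|-1$ is the number of cycles that contain it. The *corners* of a cycle are its four wedges. Double counting gives
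$$\sum_v t_v=\sum_e t_e=\sum_c w_c=4T,\qquad \sum_{a\in N(x)}t_{xa}=2t_x .$$
The wedges centered at $x$ have total weight $t_x$, and those among them with arm $xa$ have total weight $t_{xa}$.

The *degeneracy* of a graph is the largest minimum degree of any of its subgraphs. We use a weighted form of the inequality of Chiba and Nishizeki [CN85], and a standard convexity bound.

**Lemma 3.1.** *In a graph of degeneracy $\kappa$ with vertex weights $f_v\ge0$, we have $\sum_{xy\in E}\min(f_x,f_y)\le\kappa\sum_v f_v$.*

*Proof.* Repeatedly delete a vertex of minimum degree, and charge each edge to the endpoint that is deleted first. A vertex $v$ is charged for at most $\kappa$ edges, each of which contributes at most $f_v$. ∎

**Lemma 3.2.** *A graph with at most $\nu$ vertices and at most $T$ cycles has degeneracy at most $\max\{2\sqrt\nu,\,3T^{1/4}\}$.*

*Proof.* Suppose that a subgraph on $\nu'\le\nu$ vertices has minimum degree $\kappa>2\sqrt\nu$. It has $P\ge\nu'\kappa^2/4$ wedges. The average number of common neighbors of two of its vertices is $\mu=P/\binom{\nu'}2\ge\kappa^2/(2\nu')\ge2$. By convexity,
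$$2T\ge\binom{\nu'}2\binom\mu2\ge\frac{P\mu}4\ge\frac{\kappa^4}{32}.$$
Hence $\kappa\le3T^{1/4}$. ∎

We also use the following form of the Chernoff bound.

**Theorem 3.3.** *If $Z$ is a sum of independent random variables with values in $[0,s]$, and $zs\ge6\,\mathbf E[Z]$, then $\Pr[Z\ge zs]\le2^{-z}$.*

## 4 Warm-up: An abstract model

This section explains the exponent and is not used later. Assume that $T$ is known and that every wedge has weight at most one. Put $\Lambda=T^{1/3}$. Assume also that a free oracle assigns $T'$ of the cycles, each to one of its corners, subject to two conditions for some $L\ge1$:

- every vertex is the center of at most $L\Lambda^2$ assigned corners;
- at most $L\Lambda$ assigned corners share both a center and an arm.

In the first pass, pick each vertex with probability $1/\Lambda$, and store each entry of a picked list with probability $1/\Lambda$. This stores $2m/T^{2/3}$ entries in expectation. In the second pass, find the stored wedges that lie in a cycle and ask the oracle about them. Let $X$ be $\Lambda^3$ times the number of assigned corners found. Then $\mathbf E[X]=T'$.

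Corners with different centers are sampled independently. Two distinct corners with the same center are both sampled with probability $\Lambda^{-4}$ if they share an arm, and $\Lambda^{-5}$ otherwise. Therefore
$$\mathbf{Var}[X]\le\Lambda^6\,T\left(\Lambda^{-3}+2L\Lambda\cdot\Lambda^{-4}+L\Lambda^2\cdot\Lambda^{-5}\right)=(1+3L)\,T^2 .$$
So $O(L/\varepsilon^2)$ copies estimate $T'$ to within $\varepsilon T$. The next section allows arbitrary weights and removes the oracle.

## 5 Our Main Algorithm

We now prove Theorem 1.1. Put $L=\lceil1024/\varepsilon\rceil$. The basic estimator takes a *guess* $\tau\in[1,M^2]$, which we call *valid* if $\tau\ge2T$. Define
$$k=\min\{\tau,\,M^2/\tau\}^{1/3},\qquad \Lambda=\sqrt{\tau/k},\qquad S=\frac{M}{k\Lambda}.$$
In the main case $\tau\le M$, we have $k=\Lambda=\tau^{1/3}$. In all cases,
$$k\Lambda^2=\tau,\qquad 1\le k\le\tau^{1/3}\le\Lambda,\qquad k\le S=\max\{M/\tau^{2/3},\,(M^2/\tau)^{1/3}\}.\tag{1}$$

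A *scale* is a power of two $W$ with $1\le W\le\sqrt\tau$. A wedge of weight $w$ *has scale* $W$ if $W\le w<2W$. For a valid guess, every wedge of positive weight has a scale, because $w^2\le2\binom{w+1}2\le2T\le\tau$.

Each scale $W$ has its own parameters
$$u=\min\{W,k\},\qquad \xi=\frac{u^2}{kW},\qquad \alpha=\frac{W}{u\Lambda}=\frac{\max\{W,k\}}{k\Lambda}.$$
We sample centers at rate $\xi$ and list entries at rate $\alpha$. Both rates are at most $1$, and
$$\xi\alpha^2=W/\tau,\qquad \xi\alpha M=uS.\tag{2}$$

A vertex $v$ is a *hub* if $d_v>LM/k$. There are at most $k/L$ hubs. A *hub cycle* is a cycle whose four vertices are all hubs. These cycles are counted separately.

The estimator uses a randomized two-pass procedure $\mathrm{Probe}(x,W,F)$, which samples wedges of scale $W$ centered at $x$. The set $F$ is either empty or a pair of neighbors of $x$ that is forced into the sample. We state its guarantees here and prove them in Sections 5.1 and 5.2.

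**Theorem 5.1.** *For a valid guess, Probe has the following properties.*

1. **Bounded output.** *$\mathrm{Probe}(x,W,F)$ reports at most $7L^2$ wedges, all of scale $W$ and centered at $x$. Each comes with its exact weight and a uniformly random cycle that contains it.*
2. **Reproducibility.** *For a wedge $c=(x;a,b)$ of scale $W$, let $q_c$ be the probability that $\mathrm{Probe}(x,W,\{a,b\})$ reports $c$. Then $\mathrm{Probe}(x,W,\emptyset)$ reports $c$ with probability $\alpha^2q_c$.*
3. **Coverage.** *All but $30\tau/L$ of the cycles are hub cycles or have a corner $c$ with $q_c\ge1-4/L$.*
4. **Bounded space.** *One call uses $O(L^4S)$ words. If $W$ is fixed and $\mathrm{Probe}(x,W,\emptyset)$ is run independently with probability $\xi$ for every $x$, then the expected peak space of all these calls together is $O(L^4S\log n)$ words.*

All random choices below are independent, and calls that use the same passes run in parallel.

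> **Algorithm 1: Estimate$(\tau)$**
>
> 1. *Passes 1 and 2.* For every vertex $x$ and scale $W$, run $\mathrm{Probe}(x,W,\emptyset)$ with probability $\xi$.
> 2. *In the same passes.* Store the set $H$ of hubs in pass 1. Draw $\lceil k\rceil$ uniform tuples from $H^4$. In pass 2, check which of them list the vertices of a cycle in cyclic order. Let $Y$ be $|H|^4/8$ times the fraction that do, with $Y=0$ if $H=\emptyset$.
> 3. *Passes 3 and 4.* Set $X=0$. For each reported wedge $c$, of scale $W$, whose reported cycle $C$ is not a hub cycle, call $\mathrm{IsAssigned}(C,c)$. If the answer is YES, add $w_c\tau/W$ to $X$.
> 4. Return $X+Y$.
>
> **IsAssigned$(C,c)$**
>
> 1. For every corner $(x';a',b')$ of $C$ whose center has a smaller label than the center of $c$, and for every scale $W'$, run $\mathrm{Probe}(x',W',\{a',b'\})$.
> 2. Answer YES if none of these calls reports its own corner $(x';a',b')$. Otherwise answer NO.

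**Lemma 5.2.** *For a valid guess, $T-32\tau/L\le\mathbf E[X+Y]\le T$ and $\mathbf{Var}[X+Y]\le8L^2\tau^2$.*

*Proof.* Each hub cycle corresponds to eight tuples, so $\mathbf E[Y]$ is the number of hub cycles.

Let $C$ be any other cycle, with corners $c_1,\dots,c_4$ ordered by the labels of their centers. Let $W$ be the scale of $c_i$. By properties 1 and 2 and by (2), step 1 reports $c_i$ together with $C$ with probability
$$\frac{\xi\alpha^2q_{c_i}}{w_{c_i}}=\frac{W}{w_{c_i}\tau}\,q_{c_i}.$$
A corner can be reported only at its own scale, so IsAssigned then answers YES with probability $\prod_{j<i}(1-q_{c_j})$. The expected contribution of $C$ to $X$ is therefore
$$\sum_{i=1}^4q_{c_i}\prod_{j<i}(1-q_{c_j})=1-\prod_{i=1}^4(1-q_{c_i}).$$
This is at most $1$. By property 3, it is at least $1-4/L$ with at most $30\tau/L$ exceptions. The total loss is at most $30\tau/L+4T/L\le32\tau/L$.

For the variance, write $X=\sum_{x,W}X_{x,W}$, where $X_{x,W}$ collects the terms due to $\mathrm{Probe}(x,W,\emptyset)$. These variables are independent. Each is a sum of at most $7L^2$ terms, and each term lies in $[0,2\tau]$. Hence
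$$\mathbf{Var}[X]\le\sum_{x,W}\mathbf E[X_{x,W}^2]\le14L^2\tau\,\mathbf E[X]\le7L^2\tau^2.$$
The variable $Y$ is independent of $X$. It averages $\lceil k\rceil$ independent variables in $[0,k^4]$, each with mean at most $T$. So $\mathbf{Var}[Y]\le k^3T\le\tau^2$. ∎

**Lemma 5.3.** *For a valid guess, the expected peak space of Algorithm 1 is $O(L^4S\log^2n)$ words.*

*Proof.* There are $O(\log n)$ scales, so property 4 covers step 1. Step 2 uses $O(k)=O(S)$ words. By (2), step 1 reports a wedge $c$ with probability at most $w_c/\tau$. The expected number of calls to IsAssigned is thus at most $4T/\tau\le2$. Each call runs $O(\log n)$ probes of $O(L^4S)$ words each. ∎

**Proof of Theorem 1.1.** Run the following in parallel for every power of two $\tau\in[T_0,M^2]$. Average $L^4$ copies of Estimate$(\tau)$. If their total space ever exceeds $100$ times the bound that Lemma 5.3 gives for them, stop them and use the value $0$. Let $\widehat T_\tau$ be the median of $O(\log n)$ such averages. Since $S$ decreases with $\tau$, the total space is as claimed.

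Suppose that $\tau$ is valid. By Chebyshev's inequality, an average deviates from its mean by more than $32\tau/L$ with probability at most $1/128$. By Markov's inequality, it is stopped with probability at most $1/100$. So, with probability at least $2/3$, all valid guesses satisfy
$$|\widehat T_\tau-T|\le64\tau/L\le\varepsilon\tau/16.\tag{3}$$

Output $\widehat T_\tau$ for the largest $\tau$ with $\widehat T_\tau\ge\tau/8$, or output $0$ if there is none. Some guess lies in $[2T,4T)$, and by (3) it meets this condition. The selected guess is at least as large, so it is valid. It satisfies $\tau/8\le T+\tau/16$, so $\tau\le16T$. By (3), the error is at most $\varepsilon T$.

For the two-pass algorithm, take $\varepsilon=1/8$ and replace IsAssigned by the answer YES. A cycle that is not a hub cycle now contributes $\sum_iq_{c_i}\le4$ to $\mathbf E[X]$. The proof of Lemma 5.2 gives a mean in $[T-32\tau/L,\,4T]$ and a variance of at most $29L^2\tau^2$. In place of (3) we obtain
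$$T-\tau/128\le\widehat T_\tau\le4T+\tau/128.$$
The same rule selects a valid guess with $\tau\le64T$, so the output lies in $[T/2,5T]$. ∎

### 5.1 Assigning four-cycles to corners

Fix a valid guess for the rest of Section 5. We first identify the corners that Probe will be able to report, and show that almost every cycle has one.

**Definition 5.4 (typical wedge).** A wedge $(x;a,b)$ of weight $w\ge1$ and scale $W$ is *typical* if both of the following hold.

1. $t_x\le L\tau/w$ and $d_x\le LM/w$.
2. If $W\ge L$, then at least $r=\lceil W/(Lu)\rceil$ common neighbors $y$ of $a$ and $b$ satisfy $\mathrm{pos}(x)<\mathrm{pos}(y)\le\mathrm{pos}(x)+\Delta$, where $\Delta=LM/u$.

**Definition 5.5 (heavy arm, light wedge).** Let $c$ be a wedge of weight $w\ge1$ centered at $x$. An arm $e$ is *heavy for* $c$ if $t_e>L\Lambda\min\{w,k\}$. The wedge is *light* if it has no heavy arm, $x$ is not a hub, and $t_x\le Lw\Lambda^2$.

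**Lemma 5.6.** *At most $28T/L$ cycles have a corner that is not typical.*

*Proof.* Fix a pair $\{a,b\}$ with common neighbors $x_0,\dots,x_w$ in stream order, where $w\ge1$. At most $4Tw/(L\tau)\le2w/L$ of them have $t_x>L\tau/w$. At most $w/L$ of them have $d_x>LM/w$.

Suppose that $W\ge L$. If $x_i$ violates condition 2, then either $i+r>w$ or $\mathrm{pos}(x_{i+r})-\mathrm{pos}(x_i)>\Delta$. The first case covers at most $r\le W/L+1\le2w/L$ indices. The differences $\mathrm{pos}(x_{i+r})-\mathrm{pos}(x_i)$ sum to at most $rM$. So the number of indices in the second case is at most
$$rM/\Delta=ru/L\le W/L^2+u/L\le2w/L.$$

Thus at most $7w/L$ wedges with ends $a,b$ are not typical, and each lies in $w$ cycles. Summing over pairs gives the lemma, because $\sum_{\{a,b\}}w(w+1)=\sum_cw_c=4T$. ∎

Call a vertex $v$ *big* if it is a hub or if $t_v>L\Lambda^2$. Let $B$ be the set of big vertices. Put $E_1=\{e:t_e>L\Lambda\}$ and $E_2=\{e:t_e>Lk\Lambda\}$. Then
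$$|B|\le\frac kL+\frac{4T}{L\Lambda^2}\le\frac{3k}L,\qquad |E_1|\le\frac{4T}{L\Lambda},\qquad |E_2|\le\frac{4T}{Lk\Lambda}.$$
Let $e$ be a heavy arm of a wedge of weight $w$. Then $e\in E_1$, and
$$w<\frac{t_e}{L\Lambda}\ \text{ if }w\le k,\qquad\qquad e\in E_2\ \text{ if }w>k.\tag{4}$$

The next two lemmas bound three kinds of exceptional cycles. Degeneracy enters in the first lemma.

**Lemma 5.7.** *Say that a cycle has type A if it can be written as $axby$ so that $xa$ is heavy for the corner at $x$ and $by$ is heavy for the corner at $b$. At most $24T/L+16T/L^2$ cycles have type A.*

*Proof.* Suppose first that one of these two corners has weight more than $k$. By (4), one of the opposite edges $xa,by$ lies in $E_2$, and the other lies in $E_1$. The number of such cycles is at most
$$2|E_1||E_2|\le\frac{32T^2}{L^2\tau}\le\frac{16T}{L^2}.$$

Charge every remaining cycle of type A to its edge $xb$. By (4), a cycle charged to $xb$ contains a wedge $(x;a,b)$ of weight less than $t_{xa}/(L\Lambda)$. Summing over $a$ shows that at most $2t_x/(L\Lambda)$ cycles are charged to $xb$. By symmetry, the same bound holds with $t_b$.

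Since $t_x\ge t_{xa}$ and $t_b\ge t_{by}$, both ends of a charged edge lie in $Z=\{v:t_v>L\Lambda\}$. By (1),
$$|Z|\le\frac{4T}{L\Lambda}\le\frac{2k\Lambda}L\le\Lambda^2\qquad\text{and}\qquad T^{1/4}\le\Lambda .$$
Lemma 3.2 shows that $G[Z]$ has degeneracy at most $3\Lambda$. By Lemma 3.1, the number of charged cycles is at most
$$\frac2{L\Lambda}\sum_{xb\in E(G[Z])}\min(t_x,t_b)\le\frac2{L\Lambda}\cdot3\Lambda\cdot4T=\frac{24T}L.\qquad∎$$

**Lemma 5.8.** *Say that a cycle has type B if it has a typical corner $(x;a,b)$ for which $xa$ is heavy and $b$ is big. Say that it has type C if it has a corner of weight less than $\sqrt k$ whose two ends are big. At most $48T/L^2$ cycles have type B, and at most $5\tau/L^2$ have type C.*

*Proof.* For type B, we sum the weight $w$ over the possible ordered triples $(x,a,b)$. By (4), the triples with $w\le k$ contribute at most
$$|B|\sum_x\sum_{a\in N(x)}\frac{t_{xa}}{L\Lambda}\le\frac{3k}L\cdot\frac{8T}{L\Lambda}\le\frac{24T}{L^2}.$$
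If $w>k$, then $xa\in E_2$, so $t_x>Lk\Lambda$. The wedge is typical, so $w\le L\tau/t_x<\Lambda$. These triples contribute at most $2|E_2|\,|B|\,\Lambda\le24T/L^2$.

For type C, there are at most $\binom{|B|}2\le5k^2/L^2$ choices for the two ends. Each relevant pair is opposite in $\binom{w+1}2\le w^2<k$ cycles. The total is at most $5k^3/L^2\le5\tau/L^2$. ∎

**Lemma 5.9.** *All but $30\tau/L$ of the cycles are hub cycles or have a corner that is typical and light.*

*Proof.* Lemmas 5.6, 5.7 and 5.8 exclude at most
$$\frac{52T}L+\frac{64T+5\tau}{L^2}\le\frac{26\tau}L+\frac{37\tau}{L^2}\le\frac{30\tau}L$$
cycles. Let $C$ be any other cycle. All of its corners are typical. Suppose that none is light. We show that $C$ is a hub cycle.

Say that a vertex of $C$ *points to* a neighbor on $C$ if the edge between them is heavy for the corner at that vertex. A vertex that is not big meets both conditions on the center in Definition 5.5. Its corner is not light, so it must point to a neighbor.

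Suppose that some vertex points to a neighbor. Label $C$ as $v_0v_1v_2v_3$, with indices modulo $4$, so that $v_1$ points to $v_0$. Whenever $v_i$ points to $v_{i-1}$, two things follow:

- $v_{i+1}$ is not big, because $C$ does not have type B;
- $v_{i+1}$ does not point to $v_{i+2}$, because $C$ does not have type A.

So $v_{i+1}$ points to $v_i$. Going around the cycle, every $v_i$ points to $v_{i-1}$, and no $v_i$ points to $v_{i+1}$.

Now choose $v_i$ whose corner has the largest weight. The heaviness threshold is nondecreasing in the weight, so the edge $v_{i-1}v_i$ is also heavy for the corner at $v_{i-1}$. Then $v_{i-1}$ points to $v_i$, a contradiction.

Hence no corner has a heavy arm, and all four vertices are big. Since $C$ does not have type C, every corner has weight $w\ge\sqrt k$. The corner is typical, so its center $x$ satisfies
$$t_x\le L\tau/w=Lk\Lambda^2/w\le Lw\Lambda^2.$$
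The corner can therefore fail to be light only because $x$ is a hub. So $C$ is a hub cycle. ∎

### 5.2 Probing a list

For a scale $W$, recall that $\Delta=LM/u$, and put $\eta=\min\{1,L^2u/W\}$. Note that $\eta=1$ when $W<L$, and that $\eta\alpha\le L^2/\Lambda$ always.

> **Algorithm 2: Probe$(x,W,F)$**
>
> 1. In the first pass, while reading the list of $x$, form a set $U$. It contains $F$, and it contains each other neighbor of $x$ independently with probability $\alpha$.
> 2. Choose *witnesses* as follows. For each witness $y$, *flag* all pairs in $U\cap N(y)$.
>    - If $W\ge L$, use the first pass. Each $y$ with $\mathrm{pos}(x)<\mathrm{pos}(y)\le\mathrm{pos}(x)+\Delta$ is a witness independently with probability $\eta$. When this window or the pass ends, discard $U$ and keep only the flagged pairs.
>    - If $W<L$, keep $U$ and use the second pass. Every $y\ne x$ is a witness.
> 3. In the second pass, for each flagged pair $\{a,b\}$, count the common neighbors of $a$ and $b$ other than $x$. Choose one of them, $y$, uniformly by reservoir sampling.
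> 4. For each flagged pair such that $(x;a,b)$ has scale $W$, report this wedge, its weight, and the cycle $axby$.
>
> *Limits.* Stop and report nothing if $|U|>3L^2S$, if more than $4L^4k$ pairs are flagged, or if step 4 would report more than $7L^2$ wedges.

Steps 2 and 3 never store the list of $y$. They mark the stored vertices that occur in it and act when the list ends. If $W<L$, a pair is flagged at its first common neighbor other than $x$, so step 3 misses nothing. A probe that holds no vertex and no flagged pair is dropped from memory.

**Lemma 5.10.** *If $c=(x;a,b)$ is typical and light, then $q_c\ge1-4/L$.*

*Proof.* Let $w$ and $W$ be the weight and scale of $c$. Imagine running $\mathrm{Probe}(x,W,\{a,b\})$ without its limits. The real run reports $c$ unless this run exceeds one of the three limits or fails to flag $\{a,b\}$. We show that each of these four events has probability at most $1/L$. For the limits, we bound an expectation and apply Markov's inequality.

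*The size of $U$.* The wedge is typical and $x$ is not a hub, so $d_x\le LM/\max\{W,k\}$. Hence $\mathbf E|U|\le2+\alpha d_x\le2+LS\le3LS$.

*The number of flagged pairs.* A pair in $U$ whose wedge has weight $w'$ is flagged with probability at most $\eta w'$. So the expected number of flagged pairs is at most
$$1+\eta\alpha\,(t_{xa}+t_{xb}+\alpha t_x).$$
Neither arm is heavy, so $t_{xa},t_{xb}\le Lk\Lambda$. The wedge is typical, so $\alpha t_x\le L\tau/(u\Lambda)\le Lk\Lambda$. Since $\eta\alpha\le L^2/\Lambda$, the expectation is at most $4L^3k$.

*The number of reported wedges.* Each wedge of scale $W$ has weight at least $W$. So the expected number of such wedges with center $x$ and both ends in $U$ is at most
$$1+\frac{\alpha(t_{xa}+t_{xb})+\alpha^2t_x}{W}=1+\frac{t_{xa}+t_{xb}}{u\Lambda}+\frac{Wt_x}{u^2\Lambda^2}.$$
The middle term is at most $4L$, because $\min\{w,k\}\le2u$. If $W\le k$, the last term is $t_x/(W\Lambda^2)\le2L$, because $c$ is light. If $W>k$, it is at most $L\tau/(k^2\Lambda^2)\le L$, because $c$ is typical. The expectation is thus at most $7L$.

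*Flagging $\{a,b\}$.* This is certain if $W<L$. Otherwise at least $r\ge1$ common neighbors of $a$ and $b$ lie in the window. If $\eta=1$, one of them is a witness. If $\eta<1$, none is a witness with probability at most $e^{-\eta r}\le e^{-L}\le1/L$. ∎

**Proof of Theorem 5.1.** Property 1 holds by construction. The reservoir choices are independent of which wedges are reported.

For property 2, $\mathrm{Probe}(x,W,\emptyset)$ can report $(x;a,b)$ only if $a,b\in U$. This event has probability $\alpha^2$. Conditioned on it, the run is distributed as $\mathrm{Probe}(x,W,\{a,b\})$.

Property 3 follows from Lemmas 5.9 and 5.10.

It remains to prove property 4. The limits and $k\le S$ bound the space of a single call. Now fix $W$, and probe each vertex with probability $\xi$. By (2), the expected total number of flagged pairs is at most
$$\sum_c\xi\alpha^2\eta\,w_c\le\frac{L^2u}\tau\cdot4T\le2L^2k.$$

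We finally bound the space taken by the sets $U$. If $W<L$, their expected total size is at most $\xi\alpha M=uS\le LS$.

Suppose that $W\ge L$, and fix a moment of the first pass. No probe holds more than $s=3L^2S+1$ vertices. Sets are held only for the current list and for lists that ended within the last $\Delta$ entries. Apart from the current list and the earliest of the others, these lists have total length at most $\Delta$. So the number of stored vertices is bounded by a sum of independent variables in $[0,s]$ whose mean is at most
$$2s+\xi\alpha\Delta=2s+LS\le3s.$$
Apply Theorem 3.3 and a union bound over the $M$ moments. For every $z\ge18$, the peak exceeds $zs$ with probability at most $M2^{-z}$. Its expectation is therefore $O(s\log n)$. ∎

## 6 Lower Bound

We prove Theorem 1.2. As in [KMPV19], we reduce from set disjointness using dense graphs without four-cycles. Ours come from the classical Sidon set formed by a parabola.

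**Theorem 6.1 ([KS92, Raz92]).** *Alice and Bob each hold a subset of $[D]$. Deciding with probability at least $2/3$ whether the subsets intersect requires $\Omega(D)$ bits of communication.*

Let $p$ be an odd prime, and put $h=(p-1)/2$ and $\beta_p=p^2h$. For $i\in\mathbb F_p$, let $\sigma_i=(i,i^2)\in\mathbb F_p^2$. If $i\ne j$, the difference $\sigma_i-\sigma_j$ determines $i-j$ and $i+j$, so it determines $(i,j)$.

Fix disjoint sets $I,J\subseteq\mathbb F_p$ of size $h$. For $P,Q\subseteq J$, the graph $\Gamma(P,Q)$ has four parts $A_1,A_2,B_1,B_2$, each a copy of $\mathbb F_p^2$. It has three kinds of edges:

- $z\in A_s$ is joined to $z+\sigma_i\in B_s$, for $i\in I$ and $s\in\{1,2\}$;
- $z\in A_1$ is joined to $z+\sigma_j\in A_2$, for $j\in P$;
- $z\in B_1$ is joined to $z+\sigma_j\in B_2$, for $j\in Q$.

The graph has at most $4\beta_p$ edges. The lists of $A_1\cup A_2$ depend only on $P$, and the lists of $B_1\cup B_2$ depend only on $Q$.

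**Lemma 6.2.** *The graph $\Gamma(P,Q)$ has exactly $\beta_p|P\cap Q|$ cycles.*

*Proof.* Let $z\ne z'$ lie in the same part and have a common neighbor $y$. Then $y=z\pm\sigma_i=z'\pm\sigma_j$, with the same sign on both sides. The part of $y$ determines this sign, and also whether $i,j\in I$ or $i,j\in J$. The difference $z-z'$ determines $\{i,j\}$. This identifies the part of $y$, then the sign, and then $y$ itself. So $z$ and $z'$ have at most one common neighbor.

It follows that every cycle has one vertex in each part. Such a cycle is given by $z\in A_1$, indices $i,i'\in I$, and indices $j\in P$ and $j'\in Q$, subject to $\sigma_j+\sigma_{i'}=\sigma_i+\sigma_{j'}$. If $j\ne j'$, this equation forces $j=i$, which is impossible. So $j=j'$ and $i=i'$, and there are $p^2h|P\cap Q|$ choices. ∎

**Proof of Theorem 1.2.** Let $\theta=\min\{T_0,m/100\}\ge1$, and let $p$ be the smallest odd prime with $\beta_p\ge\theta$. By Bertrand's postulate, $\beta_p\le9\theta$. Thus $h=\Theta(\theta^{1/3})$. Put
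$$\ell=\lfloor m/(4\beta_p)\rfloor,\qquad g=\lceil T_0/\beta_p\rceil,\qquad D=\ell\lfloor h/g\rfloor .$$
If $T_0\le m/100$, then $g=1$ and $D=\Omega(m/T_0^{2/3})$. Otherwise $g\le200T_0/m$, which is at most $h$ when $c_0$ is small enough. In that case $D=\Omega(m^{4/3}/T_0)$.

Take $\ell$ vertex-disjoint copies of the construction, and fix $\lfloor h/g\rfloor$ disjoint blocks of size $g$ in $J$. Identify $[D]$ with the pairs (copy, block). In each copy, Alice lets $P$ be the union of her blocks, and Bob lets $Q$ be the union of his. For each possible edge that a player omits, that player adds an isolated edge. Alice then adds a fixed number of isolated edges to bring the total to $m$.

By Lemma 6.2, the graph has no cycle if the two subsets are disjoint. Otherwise it has at least $g\beta_p\ge T_0$ cycles. Alice can produce the lists of her vertices, and Bob can produce the lists of his. They simulate the streaming algorithm by exchanging its memory at most twice per pass. Theorem 6.1 shows that the memory has $\Omega(D)$ bits. ∎

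## 7 Future Directions

The space complexity of counting four-cycles in adjacency list streams is now determined, up to polylogarithmic factors, for $T\le m$. For larger $T$, our upper bound $(m^2/T)^{1/3}$ and the lower bound $m^{4/3}/T$ differ. In that range our algorithm can no longer afford to store $T^{1/3}$ hubs and flagged pairs. The underlying difficulty is that a list does not reveal the degrees of the vertices in it.

> *What is the constant-pass space complexity when $T\gg m$?*

Our last two passes serve only to avoid counting a cycle at several of its corners.

> *Is there a two-pass $(1\pm\varepsilon)$-approximation in space $\widetilde O(m/T^{2/3})$ for $T\le m$?*

## References

- **[BC17]** S. K. Bera and A. Chakrabarti. Towards tighter space bounds for counting triangles and other substructures in graph streams. STACS 2017.
- **[BO13]** V. Braverman and R. Ostrovsky. Approximating large frequency moments with pick-and-drop sampling. APPROX-RANDOM 2013.
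- **[BS20]** S. K. Bera and C. Seshadhri. How the degeneracy helps for triangle counting in graph streams. PODS 2020. arXiv:2003.13151.
- **[CN85]** N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. SIAM J. Comput., 1985.
- **[ELRS17]** T. Eden, A. Levi, D. Ron and C. Seshadhri. Approximately counting triangles in sublinear time. SIAM J. Comput., 2017.
- **[ERS20]** T. Eden, D. Ron and C. Seshadhri. Faster sublinear approximation of the number of $k$-cliques in low-arboricity graphs. SODA 2020.
- **[FP22]** H. Fichtenberger and P. Peng. Approximately counting subgraphs in data streams. PODS 2022. arXiv:2203.14225.
- **[JK21]** R. Jayaram and J. Kallaugher. An optimal algorithm for triangle counting in the stream. APPROX-RANDOM 2021.
- **[KL83]** R. M. Karp and M. Luby. Monte-Carlo algorithms for enumeration and reliability problems. FOCS 1983.
- **[KMPV19]** J. Kallaugher, A. McGregor, E. Price and S. Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. PODS 2019.
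- **[KS92]** B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. SIAM J. Discrete Math., 1992.
- **[LNP26a]** S. Lüderssen, S. Neumann and P. Peng. Near-optimal four-cycle counting in graph streams. arXiv:2604.00828, 2026.
- **[LNP26b]** S. Lüderssen, S. Neumann and P. Peng. Four-cycle counting in low-degeneracy graph streams. arXiv:2606.17732, 2026.
- **[MV20]** A. McGregor and S. Vorotnikova. Triangle and four cycle counting in the data stream model. PODS 2020.
- **[MVV16]** A. McGregor, S. Vorotnikova and H. T. Vu. Better algorithms for counting triangles in data streams. PODS 2016.
- **[Raz92]** A. A. Razborov. On the distributional complexity of disjointness. Theoret. Comput. Sci., 1992.
- **[Vor20]** S. Vorotnikova. Improved 3-pass algorithm for counting 4-cycles in arbitrary order streaming. arXiv:2007.13466, 2020.
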